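# Rooted cluster subalgebras and quotients by substitution of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li and Yang classified the rooted cluster subalgebras of a totally sign-skew-symmetric cluster algebra of geometric type. They also proved that every noncontractible surjective rooted cluster morphism is a sequence of gluings of frozen variables followed by an isomorphism. We give a short proof of both results from the definitions. It uses one lemma: a substitution of variables is a morphism exactly when it identifies only frozen variables and preserves all exchange binomials. No outside result is needed, not even the Laurent phenomenon. We also correct and reprove their reduction of general surjections to noncontractible ones.

## 1. The theorem

### Seeds

We work in the setting of [HLY], but label variables by indices. A *seed* $\Sigma$ consists of:

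- a finite set $I$ and a subset $E$ of *exchangeable* indices, the others being *frozen*;
- algebraically independent variables $x=(x_i)_{i\in I}$;
- an integer $E\times I$ matrix $B$.

The *exchange binomials* of $B$ are
$$P_k=\prod_{b_{ki}>0}x_i^{b_{ki}}+\prod_{b_{ki}<0}x_i^{-b_{ki}}\in\mathbb Z[x]\qquad(k\in E).$$
Mutation at $k\in E$ replaces $x_k$ by $P_k/x_k$, negates row and column $k$ of $B$, and replaces every other entry $b_{ij}$ by
$$b_{ij}+\tfrac12\bigl(|b_{ik}|\,b_{kj}+b_{ik}\,|b_{kj}|\bigr).\tag{1}$$

For a word $w$ in $E$, let $x(w)$ and $B(w)$ be the result of mutating along $w$. Let $P_{k,w}\in\mathbb Z[x]$ be the exchange binomials of the matrix $B(w)$, written in the fixed indeterminates $x$. Thus
$$x_k(wk)\,x_k(w)=P_{k,w}\bigl(x(w)\bigr),\qquad x_i(wk)=x_i(w)\quad(i\ne k).\tag{2}$$

All seeds are *totally sign-skew-symmetric*: for all $w$ and $k,l\in E$, the entries $b_{kl}(w)$ and $b_{lk}(w)$ are both zero or have negative product. In particular $P_{k,w}$ does not involve $x_k$. Hence each $x(w)$ generates $\mathbb Q(x)$ and is algebraically independent.

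The *rooted cluster algebra* $\mathcal A(\Sigma)$ is the ring generated by all the *cluster variables* $x_i(w)$, with $\Sigma$ as its distinguished seed. Primes denote the data of a second seed $\Sigma'$.

### Morphisms

A sequence $(y_1,\dots,y_r)$ is *admissible* if each $y_t$ is an exchangeable variable of $\mu_{y_{t-1}}\cdots\mu_{y_1}(\Sigma)$. A *(rooted cluster) morphism* [ADS] is a unital ring homomorphism $f:\mathcal A(\Sigma)\to\mathcal A(\Sigma')$ such that:

- **CM1.** Each $f(x_i)$ is an integer or some $x'_j$.
- **CM2.** If $k\in E$ and $f(x_k)=x'_j$, then $j\in E'$.
- **CM3.** If $(y_1,\dots,y_r)$ and $(fy_1,\dots,fy_r)$ are both admissible, then $f(\mu_{y_r}\cdots\mu_{y_1}x_i)=\mu_{fy_r}\cdots\mu_{fy_1}f(x_i)$ for all $i$. Here mutation fixes integers.

A morphism is *noncontractible* if no $f(x_i)$ is an integer. As in [HLY], an *isomorphism* is a bijective morphism. We call $\mathcal A(\Sigma)$ a *rooted cluster subalgebra* of $\mathcal A(\Sigma')$ if there is an injective morphism $\mathcal A(\Sigma)\to\mathcal A(\Sigma')$.

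### Operations on seeds

For disjoint $I_0\subseteq E$ and $I_1\subseteq I$, the *mixing-type sub-seed* $\Sigma_{I_0,I_1}$ is obtained by freezing $I_0$, deleting $I_1$, and restricting $B$.

For distinct frozen $p,q$, the *glued seed* $\Sigma_{pq}$ is obtained by merging $p$ and $q$ into one frozen index, whose column is the sum of columns $p$ and $q$. The *canonical map* substitutes the new frozen variable for both $x_p$ and $x_q$. By (1), both operations preserve total sign-skew-symmetry.

A *seed isomorphism* is a bijection $\varphi:I\to I'$ with $\varphi(E)=E'$ and $b'_{\varphi k,\varphi i}=\varepsilon_k b_{ki}$ for some signs $\varepsilon_k=\pm1$. The definition in [HLY, 2.1, 2.11] also asks that
$$\varepsilon_k=\varepsilon_l\quad\text{whenever }k,l\in E\text{ and }b_{kl}\ne0.\tag{3}$$
This is automatic, because $b_{kl}b_{lk}$ and $b'_{\varphi k,\varphi l}b'_{\varphi l,\varphi k}=\varepsilon_k\varepsilon_l b_{kl}b_{lk}$ are both negative.

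### Statement

**Theorem.**

**(A)** $\mathcal A(\Sigma)$ is a rooted cluster subalgebra of $\mathcal A(\Sigma')$ if and only if $\Sigma\cong\Sigma'_{I_0,I_1}$ for some $I_0,I_1$ such that $b'_{kj}=0$ for all $k\in E'\setminus(I_0\cup I_1)$ and $j\in I_1$.

**(B)** Let $p\neq q$ be in $I$. Some noncontractible morphism from $\mathcal A(\Sigma)$ identifies $x_p$ and $x_q$ if and only if $p,q$ are frozen and
$$b_{kp}(w)\,b_{kq}(w)\ge0\qquad\text{for all }k\in E\text{ and all }w.\tag{4}$$
In that case the canonical map is a surjective morphism $\mathcal A(\Sigma)\to\mathcal A(\Sigma_{pq})$.

**(C)** Every noncontractible morphism $f:\mathcal A(\Sigma)\to\mathcal A(\Sigma')$ factors as
$$f=g\,f_s\cdots f_1\qquad(s\ge 0).$$
Here each $f_t$ is a surjective canonical morphism gluing two frozen variables with the same image under $f$, and $g$ is an injective morphism. If $f$ is surjective, then $g$ is an isomorphism and $s=|I|-|I'|$.

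## 2. Previous work and what is new

Part (A) and the surjective case of (C) are the two structure theorems of Huang, Li and Yang [HLY, Theorems 4.4 and 6.21]. Part (B), for surjections, is their Proposition 6.16 together with Lemma 6.20(i).

Their proof of (A) passes through seed homomorphisms, a classification of isomorphisms, ideal morphisms, and a result of Assem, Dupont and Schiffler [ADS] on amalgamated sums. Their proof of (C) uses the first two of these, the Laurent phenomenon, and [ADS, Lemma 3.1]. It also uses several inductions that move the initial seed and lift admissible sequences.

For skew-symmetrizable seeds there are two earlier routes.

- Chang and Zhu [CZ] obtained (A) in another form, after developing ideal morphisms, freezing, and decompositions of ice valued quivers.
- Gratz [G] characterized noncontractible morphisms ("morphisms without specializations") by conditions on matrix entries, including (4). Her treatment uses image seeds and their connected components. Her criterion is the closest precedent for our lemma, and in the skew-symmetrizable case the Theorem can be deduced from it. Doing so leaves the work in the proof of that criterion.

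**What is new is the proof.** It is contained in Sections 3 and 4, covers all totally sign-skew-symmetric seeds, and cites nothing. Three things make it short.

1. All noncontractible morphisms are restrictions of substitutions on a larger ring. Constructing maps, factoring them and proving them injective therefore become statements about maps of finite sets.
2. CM3 is unwound once, into an identity between binomials. After that, admissible sequences never reappear.
3. We prove (C) without assuming surjectivity. The last factor is injective by construction, so no description of surjections or isomorphisms is needed.

Several elementary ingredients are borrowed. Labelled seeds and subtraction-free evaluation come from Fomin and Zelevinsky [FZ1, FZ4]. Comparing the monomials of an exchange relation is used in [ADS, CZ, G, HLY]. The divisibility argument and the column addition in (B) are as in [HLY].

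Section 5 is a supplement on morphisms that take integer values. It shows that [HLY, Proposition 6.9] needs an extra hypothesis, and proves it under that hypothesis. We do not revisit the separate results of [HLY] on monoidal categorification and on specializations of acyclic algebras.

## 3. Substitutions

Call a polynomial *positive* if it is nonzero and has nonnegative integer coefficients. Let $R(\Sigma)$ be the ring of fractions $F/G$ with $F,G\in\mathbb Z[x]$ and $G$ positive. Since (2) involves no subtraction, every cluster variable is a ratio of positive polynomials. Hence $\mathcal A(\Sigma)\subseteq R(\Sigma)$.

An *index map* is a map $\varphi:I\to I'$ with $\varphi(E)\subseteq E'$. It acts on words letter by letter. The substitution $x_i\mapsto x'_{\varphi i}$ sends positive polynomials to positive polynomials, so it defines a ring homomorphism
$$\varphi_*:R(\Sigma)\to R(\Sigma').$$
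Clearly $(\psi\varphi)_*=\psi_*\varphi_*$, and $\varphi_*$ is injective if $\varphi$ is.

A noncontractible morphism $f$ defines an index map by $f(x_i)=x'_{\varphi i}$. Then $f$ is the restriction of $\varphi_*$: for $a=F/G$ in $\mathcal A(\Sigma)$, apply $f$ to $Ga=F$.

**Lemma.** For an index map $\varphi$, the following are equivalent.

- **(a)** $\varphi_*$ restricts to a morphism $\mathcal A(\Sigma)\to\mathcal A(\Sigma')$.
- **(b)** $\varphi_*x_i(w)=x'_{\varphi i}(\varphi w)$ for all $i\in I$ and all $w$.
- **(c)** $\varphi^{-1}(\varphi k)=\{k\}$ and $\varphi_*P_{k,w}=P'_{\varphi k,\varphi w}$ for all $k\in E$ and all $w$.

*Proof.* Note that (b) always holds for the empty word.

(a)⇔(b). Admissible sequences correspond to words $w=k_1\cdots k_r$ by $y_t=x_{k_t}(k_1\cdots k_{t-1})$. If (b) holds for all words shorter than $w$, then $\varphi_*$ sends the sequence of $w$ to the admissible sequence of $\varphi w$. CM3 for this sequence then says exactly that (b) holds for $w$. So (a) implies (b) by induction, and (b) implies CM3. Condition (b) also gives $\varphi_*\mathcal A(\Sigma)\subseteq\mathcal A(\Sigma')$, while CM1 and CM2 hold for any index map.

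(b)⇔(c). Suppose (b) holds, and $\varphi i=\varphi k=l$ with $k\in E$ and $i\ne k$. The one-letter word $k$ gives
$$x'_l=\varphi_*x_i(k)=x'_l(l)=P'_l/x'_l.$$
This is impossible, since $P'_l$ does not involve $x'_l$. So in both directions we may assume the first clause of (c).

Now suppose (b) holds for $w$, and consider it for $wk$. For $i\ne k$ it holds automatically, since $\varphi i\ne\varphi k$. For $i=k$, by (2), it is equivalent to
$$(\varphi_*P_{k,w})\bigl(x'(\varphi w)\bigr)=P'_{\varphi k,\varphi w}\bigl(x'(\varphi w)\bigr).$$
As $x'(\varphi w)$ is algebraically independent, this says $\varphi_*P_{k,w}=P'_{\varphi k,\varphi w}$. Thus (b) implies (c), and (c) implies (b) by induction. ∎

## 4. Proof of the Theorem

**Proof of (A).** An injective morphism is noncontractible, since $f(x_i)=n\in\mathbb Z$ would put $x_i-n$ in its kernel. Its index map is injective. Relabel so that this map is an inclusion $I\subseteq I'$ with $E\subseteq E'$, and pad $B$ with zero columns indexed by $I'\setminus I$.

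By (c), $P_k=P'_k$ for $k\in E$. An exchange binomial determines its row up to sign, as the difference of its two exponent vectors. So there are signs $\varepsilon_k$ with
$$b'_{kj}=\varepsilon_kb_{kj}\qquad(k\in E,\ j\in I').\tag{5}$$
With $I_1=I'\setminus I$ and $I_0=(E'\cap I)\setminus E$, this is exactly the condition in (A).

Conversely, after relabelling, the condition in (A) gives $I\subseteq I'$, $E\subseteq E'$ and (5). We check that (5) survives mutation at any $k\in E$, with the same signs. This is clear in row and column $k$. Consider any other entry $(i,j)$ with $i\in E$.

- If $b_{ik}=0$, then $b'_{ik}=0$, and the entry changes in neither matrix.
- If $b_{ik}\ne0$, then $\varepsilon_i=\varepsilon_k$ by (3). So expression (1) for $B'$ is $\varepsilon_i$ times expression (1) for $B$.

The padding columns stay zero. Hence (5) holds along every word in $E$, which gives (c) for the inclusion $\varphi$. So $\varphi_*$ restricts to a morphism, and it is injective because $\varphi$ is. ∎

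**Proof of (B).** Let $\varphi$ be the index map of a noncontractible morphism, with $\varphi p=\varphi q$. By (c), $p$ and $q$ are frozen. If $b_{kp}(w)b_{kq}(w)<0$, then $x'_{\varphi p}$ divides both terms of $\varphi_*P_{k,w}=P'_{\varphi k,\varphi w}$. But no variable divides an exchange binomial. This proves (4).

Conversely, let $p,q$ be frozen and satisfy (4), and let $\pi$ be the index map that merges them. In every $B(w)$ we have
$$|b_{kp}+b_{kq}|=|b_{kp}|+|b_{kq}|.$$
So by (1), adding columns $p$ and $q$ commutes with each mutation. The matrix of $\Sigma_{pq}$ at $\pi w$ is therefore $B(w)$ with these two columns added. Its exchange binomials are the $\pi_*P_{k,w}$, because by (4) the variables $x_p$ and $x_q$ never occur in different terms of $P_{k,w}$.

This is (c), so the canonical map $\pi_*$ is a morphism. By (b), its image contains every cluster variable of $\Sigma_{pq}$, so it is surjective. ∎

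**Proof of (C).** We use induction on $|I|$. Let $\varphi$ be the index map of $f$. If $\varphi$ is injective, take $s=0$ and $g=f$.

Otherwise choose $p\ne q$ with $\varphi p=\varphi q$. By (B), they are frozen, and the map $\pi$ merging them gives a surjective morphism $f_1:\mathcal A(\Sigma)\to\mathcal A(\Sigma_{pq})$. Write $\varphi=\psi\pi$, and let $\bar x$ denote the variables of $\Sigma_{pq}$. Condition (b) for $\pi$ and for $\varphi$ gives
$$\psi_*\bar x_{\pi i}(\pi w)=\psi_*\pi_*x_i(w)=x'_{\psi\pi i}(\psi\pi w).$$
Every index of $\Sigma_{pq}$ has the form $\pi i$, and every word has the form $\pi w$. So this is (b) for $\psi$. Hence $\psi_*$ restricts to a noncontractible morphism $h$ with $f=hf_1$, and the induction hypothesis applies to $h$.

If $f$ is surjective, then so is the injective morphism $g$, which is therefore an isomorphism. Comparing transcendence degrees of fraction fields gives $|I|-s=|I'|$. ∎

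## 5. Supplement: morphisms with integer values

Let $f:\mathcal A(\Sigma)\to\mathcal A(\Sigma')$ be a morphism that is *inducible* in the sense of [CZ], meaning that $f(x_k)\ne0$ for all $k\in E$. Put
$$J=\{i\in I:f(x_i)\notin\mathbb Z\},\qquad K=E\cap J,$$
and define $\varphi:J\to I'$ by $f(x_j)=x'_{\varphi j}$. Let $Z$ be the set of $k\in K$ such that $b_{ki}\ne0$ for some $i$ with $f(x_i)=0$.

The *contraction* $\Sigma^{(f)}$ of [HLY, Definition 3.2] has index set $J$ and exchangeable set $K$. Its matrix $C$ is the $K\times J$ submatrix of $B$, with the rows and columns in $Z$ replaced by zero.

In this section only, we use the Laurent phenomenon [FZ1, Theorem 3.1; FZ2, Proposition 11.2]:
$$\mathcal A(\Sigma)\subseteq\mathbb Z[x][x_k^{-1}:k\in E].$$

**Proposition.** For inducible $f$, the substitution $\varphi_*$ restricts to a noncontractible morphism $\mathcal A(\Sigma^{(f)})\to\mathcal A(\Sigma')$. If $f$ is surjective, then so is this morphism, and $\varphi(J)=I'$ and $\varphi(K)=E'$.

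*Proof.* The proof of (a)⇒(b)⇒(c) applies to $f$, for indices in $J$ and words in $K$. Indeed, the variables outside $J$ are then never mutated and keep their integer values. For $k\in K$ we obtain $\varphi^{-1}(\varphi k)=\{k\}$ and $f(P_{k,w})=P'_{\varphi k,\varphi w}$.

Let $M,N$ be the two terms of $P_{k,w}$ with the variables outside $J$ set to $1$. The last identity reads
$$\alpha\,\varphi_*M+\beta\,\varphi_*N=P'_{\varphi k,\varphi w},\tag{6}$$
where the integers $\alpha,\beta$ are the values under $f$ of the omitted factors. For the empty word, $\alpha\beta=0$ exactly when $k\in Z$.

Let $L$ be the set of $k\in K$ for which row $\varphi k$ of $B'$ is zero. The corresponding columns of $B'$ are zero too. Mutation preserves zero rows and is an involution, so all mutations of $B'$ have the same zero rows. There are two cases.

- If $k\notin L$, the right side of (6) is a sum of two distinct monomials, so $\alpha=\beta=1$. It involves no $x'_{\varphi l}$ with $l\in L$. Taking $w$ empty gives $k\notin Z$ and $b_{kl}=0$ for all $l\in L$.
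- If $k\in L$, the right side is $2$, so $\alpha\beta=0$ or $M=N=1$. Taking $w$ empty shows that row $k$ of $C$ is zero in either case.

Thus $C$ vanishes in the rows and columns of $L$, and agrees with $B$ on $(K\setminus L)\times J$. By (1), the same holds for $C(w)$ and $B(w)$ when $w$ is a word in $K\setminus L$. Letters of $L$ change neither $C(w)$ nor $B'(\varphi w)$, so they can be ignored.

It follows that $C$ is totally sign-skew-symmetric and that $\varphi$ satisfies (c) for $\Sigma^{(f)}$. For $k\notin L$ the required identity is (6), and for $k\in L$ it is $2=2$.

By the Laurent phenomenon and inducibility, the image of $f$ lies in
$$\mathbb Q[x'_{\varphi j}:j\in J]\,[1/x'_{\varphi k}:k\in K].$$
If $f$ is surjective, this ring contains every $x'_j$ with $j\in I'$ and every $P'_l/x'_l$ with $l\in E'$. This forces $\varphi(J)=I'$ and $\varphi(K)=E'$. By (b), $\varphi_*$ then maps $\mathcal A(\Sigma^{(f)})$ onto $\mathcal A(\Sigma')$. ∎

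In particular, the index map of a bijective morphism is a bijection with $\varphi(E)=E'$. Its inverse then satisfies (b). So the isomorphism in (C) is also invertible as a morphism.

**Inducibility cannot be dropped.** Proposition 6.9 of [HLY] asserts that the contraction is surjective for every surjective $f$. The following counterexample is of the kind used in [CZ] and [GK] to show the degenerate behaviour of non-inducible morphisms.

Let $\Sigma$ have exchangeable variables $u,z$ and a frozen variable $y$, with $P_u=1+y$ and $P_z=2$. Put $v=(1+y)/u$ and $S=\mathbb Z[z,2/z]$. Since $y=uv-1$, the algebra $\mathcal A(\Sigma)$ is the polynomial ring $S[u,v]$. Let $\Sigma'$ have exchangeable variable $z$, frozen variable $t$ and zero matrix, so that $\mathcal A(\Sigma')=S[t]$.

The $S$-algebra map $f$ with $u\mapsto0$ and $v\mapsto t$ is surjective and sends $y$ to $-1$. CM3 concerns only repeated mutation at the index of $z$, so $f$ is a morphism. But $\mathcal A(\Sigma^{(f)})=S$ has no surjection onto $S[t]$, by transcendence degree.
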